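\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newcommand\C{{\mathbb C}}
\renewcommand\O{\Omega}
\newcommand\Obar{\overline{\Omega}}
\newcommand\dO{\partial\Omega}
\newcommand\ip[2]{\langle #1,#2\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Rational dilation of small matrices]
{Grunsky maps and the rational dilation of three by three matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\O$ be a bounded plane domain whose boundary consists of $n$ disjoint
Jordan curves. It is known that a $2\times2$ matrix having $\Obar$ as a
spectral set always has a normal boundary dilation, and that larger
matrices need not. We settle the $3\times3$ case. Every $3\times3$ matrix
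having $\Obar$ as a spectral set dilates if and only if $\O$ is conformally
equivalent to the sphere slit along intervals of one line. In particular,
such matrices always dilate when $\O$ is triply connected. We also construct
a $4\times4$ matrix that does not dilate whenever $n\ge3$, so the order of
the smallest counterexample is determined for every $\O$. The obstruction
for $3\times3$ matrices comes from Grunsky's period equations with one extra
pole, whose solutions we study on the double of $\O$ in the manner of Bell
and Kaleem.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

On the unit disc, an inequality for scalar functions of a matrix brings with
it the same inequality for matrix valued functions. Indeed, a matrix $T$
that obeys von Neumann's inequality is a contraction, and Sz.-Nagy's theorem
dilates it to a unitary operator. In a multiply connected domain the two
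inequalities can come apart. In this paper we find out exactly how large $T$
has to be for that to happen.

A compact set $K$ containing the spectrum of $T$ is a {\it spectral set\/}
for $T$ if $\|f(T)\|\le\max_K|f|$ for all rational functions $f$ with poles
off $K$. It is a {\it complete spectral set\/} if the same is true for all
matrices of such functions. By Arveson's theorem (see \cite{Pa2}), the second
condition holds if and only if $T$ has a {\it rational dilation}. This is a
normal operator $M$ on a larger Hilbert space, with spectrum in $\partial K$,
such that $f(T)$ is the compression of $f(M)$ for every such $f$.

Let $\O$ be a bounded domain whose boundary consists of $n$ disjoint Jordan
curves. Write $d(\O)$ for the least order of a matrix for which $\Obar$ is a
spectral set but not a complete spectral set, with $d(\O)=\infty$ if there is
no such matrix. Agler \cite{Ag1} proved that dilations always exist on an
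annulus, so $d(\O)=\infty$ when $n\le2$. Work of Misra \cite{Mi}, Paulsen
\cite{Pa1} and Agler \cite{Ag2} shows that $d(\O)\ge3$ in all cases. In the
other direction, Agler, Harland and Raphael \cite{AHR} found by machine
computation a $4\times4$ counterexample on a particular triply connected
domain. Dritschel and McCullough \cite{DM} proved that $d(\O)$ is finite for
every triply connected domain, and Pickering \cite{Pi} obtained
counterexamples on symmetric domains of higher connectivity. These arguments
do not identify the least order. Bhattacharyya and Misra \cite{BM} constructed
dilations for a special class of small matrices and proposed a way to look
for counterexamples. To our knowledge, the $3\times3$ problem has remained
undecided for every domain with $n\ge3$.

A computation on the disc shows what is involved. The map
$(f_1,f_2)=(z,z^2)/\sqrt2$ sends the disc into the unit ball of $\C^2$, and
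\begin{equation}
\label{disc}
1-|f_1|^2-|f_2|^2=(1-|z|^2)+\tfrac12(|z|^2-|z^2|^2).
\end{equation}
Replace each $|u|^2$ by $\|u(T)\xi\|^2$. If $T$ is a contraction, both terms
on the right become non-negative, and so
$\|f_1(T)\xi\|^2+\|f_2(T)\xi\|^2\le\|\xi\|^2$. We shall see that the whole
$3\times3$ problem reduces to inequalities of this kind. The splitting
(\ref{disc}) is possible because $1,f_1,f_2$ satisfy more than one Hermitian
relation on the boundary. On a multiply connected domain, the existence of a
second relation depends on the conformal type.

Call $\O$ {\it symmetric\/} if it is conformally equivalent to the Riemann
sphere with $n$ disjoint closed intervals of the real line removed. Every
domain with $n\le3$ is symmetric, and most domains with $n\ge4$ are not. Our
main theorem is the following.

\begin{thm}
\label{thm1}
If $\O$ is symmetric, then every $3\times3$ matrix having $\Obar$ as a
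spectral set has a rational dilation. If $\O$ is not symmetric, then there
are a $3\times3$ matrix $T$ having $\Obar$ as a spectral set and a
$2\times1$ matrix $f$ of rational functions such that
$\|f(T)\|>\max_{\Obar}\|f\|$.
\end{thm}

The positive half cannot be extended to larger matrices.

\begin{thm}
\label{thm2}
If $n\ge3$, there is a $4\times4$ matrix for which $\Obar$ is a spectral set
but not a complete spectral set.
\end{thm}

Together with the results quoted above, these theorems give
$$
d(\O)=\begin{cases}
\infty&\text{if $n\le2$,}\\
4&\text{if $n\ge3$ and $\O$ is symmetric,}\\
3&\text{if $\O$ is not symmetric.}
\end{cases}
$$

The idea that detects symmetry comes from Bell and Kaleem \cite{BK}. Grunsky
\cite{Gr} built proper maps to the half plane by placing one pole on each
boundary curve and solving a linear system for the coefficients. Bell and
Kaleem observed that the entries of this system are values of holomorphic
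differentials on the double of $\O$, so that the solution can be followed
over the double as the poles move. We add one more pole and let it move. The
resulting coefficients are $n$ points in the plane, and a second Hermitian
relation requires them to lie on a circle. This happens for all positions of
the pole only if $\O$ is symmetric. We also use Grunsky's maps as test
functions for spectral sets, an idea due to \cite{AHR} and \cite{DM}.

Section~\ref{sec2} collects what we need about Grunsky maps and the double,
and section~\ref{sec3} treats the extra pole. Theorem~\ref{thm1} is proved in
section~\ref{sec4} and Theorem~\ref{thm2} in section~\ref{sec5}. The last
section contains some consequences and remarks.

\section{Grunsky maps and the double}
\label{sec2}

Let $A(\O)$ be the algebra of functions continuous on $\Obar$ and holomorphic
in $\O$. The rational functions are dense in it by Mergelyan's theorem. Hence
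matrices having $\Obar$ as a spectral set correspond to contractive unital
homomorphisms of $A(\O)$, and dilatable ones to completely contractive
homomorphisms. There is a conformal map of $\O$ onto a domain with real
analytic boundary that extends to a homeomorphism of the closures. We may
therefore assume that the boundary curves $\gamma_1,\dots,\gamma_n$ are real
analytic.

Let $X$ be the double of $\O$, a compact Riemann surface of genus $g=n-1$. We
write $z\mapsto z^*$ for the reflection of $X$ in $\dO$, and use the same
star for sets and divisors. If $u$ is meromorphic on $X$, so is
$u^\sharp(z)=\overline{u(z^*)}$, and $u^\sharp=\bar u$ on $\dO$. For a
divisor $E$, let $L(E)$ be the space of meromorphic functions $u$ with
$(u)+E\ge0$. We use the standard theory of compact Riemann surfaces as found
in \cite{FK}.

When $n\ge3$, the domain $\O$ is symmetric if and only if $X$ is
hyperelliptic. This is a result of Barker; see \cite[\S1]{Pi}. Since discs
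and annuli are symmetric and surfaces of genus two are hyperelliptic, a
domain that is not symmetric has a non-hyperelliptic double of genus at least
three. If $\O$ is symmetric, the conformal map $x$ onto a slit domain extends
by reflection to a meromorphic function of degree two on $X$. It is real on
$\dO$, and $\Im x$ takes both signs in $\O$.

Let $\omega_k$ be the harmonic measure of $\gamma_k$ and put
$F_k'=2\,\partial\omega_k/\partial z$. The forms $F_k'\,dz$, $1\le k\le n-1$,
extend to a basis of the holomorphic differentials on $X$. Let $p(z,w)$ be
the Poisson kernel, and let $\dot z(w)$ be the unit tangent at $w\in\dO$. The
following is Grunsky's theorem in the form given in \cite[\S\S2--3]{BK}.

\begin{thm}
\label{grunsky}
Let $b=(b_1,\dots,b_n)$ with $b_j\in\gamma_j$, and put
$$\lambda_{kj}=-iF_k'(b_j)\dot z(b_j),\qquad 1\le k\le n-1,\quad 1\le j\le n.$$
The first $n-1$ columns of the real matrix $(\lambda_{kj})$ are linearly
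independent, and its null space is spanned by a vector $(r_j)$ with positive
entries. The function $\sum r_jp(z,b_j)$ is the real part of an $n$-to-one
proper holomorphic map $\Phi_b$ of $\O$ onto the right half plane sending
each $b_j$ to infinity. Such a map is unique up to a positive factor and an
imaginary additive constant.
\end{thm}

The $\Phi_b$ are the {\it Grunsky maps}. Fix $a\in\O$ and normalize them by
$\Phi_b(a)=1$. They then depend continuously on $b$, and they are the extreme
points of the compact convex set of holomorphic functions $\Phi$ on $\O$ with
$\Re\Phi>0$ and $\Phi(a)=1$; see \cite{AHR}, \cite{DM}, or \cite[\S2]{Pi}.
This yields the following well known test.

\begin{lem}
\label{test}
The set $\mathcal G$ of $n$-to-one proper holomorphic maps of $\O$ onto the
unit disc that vanish at $a$ is compact under locally uniform convergence. If
the spectrum of $T$ lies in $\O$ and $\|\psi(T)\|\le1$ for all
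$\psi\in\mathcal G$, then $\Obar$ is a spectral set for $T$.
\end{lem}

\begin{proof}
An $n$-to-one proper map takes the value $1$ once on each boundary curve, so
$\mathcal G$ consists of the functions $(\Phi_b-1)/(\Phi_b+1)$. Hence it is
compact, and the hypothesis says that $\Re\Phi_b(T)\ge0$ for every $b$. By
the Krein--Milman theorem, $\Re\Phi(T)\ge0$ whenever $\Re\Phi>0$ on $\O$. The
Cayley transform finishes the proof.
\end{proof}

The {\it Ahlfors map\/} at $a$ is the unique holomorphic map $\psi$ of $\O$
into the disc for which $\psi'(a)$ is positive and as large as possible. It
belongs to $\mathcal G$ (see \cite{Be}). Like every proper map to the disc,
it extends meromorphically to $X$, and its poles are the reflections of its
zeroes.

We shall twice need to know that $L(E)$ varies continuously with $E$.

\begin{lem}
\label{cont}
Let $E_\nu\to E$ be effective divisors of the same degree with
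$\dim L(E_\nu)=\dim L(E)$. After passing to a subsequence, there are bases of
$L(E_\nu)$ that converge to a basis of $L(E)$, uniformly on compact sets
disjoint from the support of $E$.
\end{lem}

\begin{proof}
Fix a point $P$ outside the support of $E$, an integer $l\ge g+\deg E$, and
an inner product on $L(lP)$. Choose a unit vector $\theta_\nu$ in
$L(lP-E_\nu)$ and an orthonormal basis $v_{\nu,j}$ of the subspace
$\theta_\nu L(E_\nu)$ of $L(lP)$. Along a subsequence,
$\theta_\nu\to\theta\ne0$ and $v_{\nu,j}\to v_j$, where the $v_j$ are
independent. Thus $v_{\nu,j}/\theta_\nu\to v_j/\theta$ locally uniformly off
a finite set. Near a point of that set, multiply by the monic polynomial in a
local coordinate whose zeroes are the nearby points of $E_\nu$, and apply the
maximum principle. This shows that $v_j/\theta\in L(E)$ and that the
convergence is as stated. The limits form a basis because the dimensions
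agree.
\end{proof}

\section{Grunsky's coefficients with one more pole}
\label{sec3}

Let $W$ be a finite dimensional space of meromorphic functions on $X$, with
basis $u_1,\dots,u_d$. By a {\it form\/} on $W$ we mean a function
$q=\sum c_{jk}u_j\bar u_k$, where $(c_{jk})$ is a Hermitian matrix. The
products $u_j\bar u_k$ are linearly independent on $\O$, so $q$ determines
the matrix. We may thus speak of the rank of $q$ and of its numbers of
positive and negative squares. A {\it relation\/} on $W$ is a form that
vanishes on $\dO$, away from poles. The relations make up a real vector space
$\mathcal R(W)$. Its dimension does not change if $W$ is multiplied by a
fixed non-zero meromorphic function.

\begin{lem}
\label{circle}
Suppose that $\O$ is not symmetric. Let $\psi$ be the Ahlfors map at
$a\in\O$, and let $E_\psi$ be its divisor of poles. There is a point
$c\in\O$, $c\ne a$, such that $W=L(E_\psi+c^*)$ has dimension three and
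$\mathcal R(W)$ has dimension one.
\end{lem}

\begin{proof}
Let $b_j$ be the point of $\gamma_j$ at which $\psi=1$, and write $b$ also
for the divisor $b_1+\dots+b_n$. For $P\in\O^*$ we have
$L(E_\psi+P)=(1-\psi)L(b+P)$, so we may work with $L(b+P)$.

Near $b_j$ use the complexified arc length $s$, measured from $b_j$, as a
coordinate. At $b_j$ we then have $F_k'\,dz=i\lambda_{kj}\,ds$. Recall that
prescribed principal parts belong to a meromorphic function on $X$ if and
only if their products with each holomorphic differential have total residue
zero. By Theorem~\ref{grunsky}, it follows that $L(b)$ has dimension two. It
is spanned by $1$ and
$$G=i\,\frac{1+\psi}{1-\psi}.$$
This function is real on $\dO$. Its principal part at $b_j$ is $\rho_j/s$,
where $(\rho_j)$ is a non-zero real multiple of Grunsky's vector $(r_j)$.

Let $\zeta$ be a coordinate on a small disc $U\subset\O^*$ that omits $a^*$,
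and let $P\in U$. We seek a function $v$ with principal parts
$1/(\zeta-\zeta(P))$ at $P$ and $\rho_j\sigma_j/s$ at $b_j$, where
$\sigma_n=0$. The residue conditions are Grunsky's system with a new right
hand side,
$$
\sum_{j=1}^{n-1}i\lambda_{kj}\rho_j\sigma_j=-\frac{F_k'\,dz}{d\zeta}(P),
\qquad k=1,\dots,n-1.
$$
The matrix on the left is invertible and does not depend on $P$. Cramer's
rule therefore gives
\begin{equation}
\label{sigma}
\sigma_j=\frac{\theta_j}{d\zeta}(P),\qquad j=1,\dots,n-1,
\end{equation}
where $\theta_1,\dots,\theta_{n-1}$ is a fixed basis of the holomorphic
differentials on $X$. The functions $1,G,v$ are a basis of $L(b+P)$.

We claim that $P$ can be chosen so that $\sigma_1,\dots,\sigma_n$ do not all
lie on one circle or line. Suppose not. Put $y_j=\theta_j/\theta_2$. For
$3\le j\le n-1$, the cross ratio
$$\kappa_j=\frac{(y_j-1)\,y_1}{(y_1-1)\,y_j}$$
of $\sigma_j,\sigma_1,\sigma_2,\sigma_n$ is a meromorphic function on $X$. It
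is real on $U$, and hence constant. Thus
$y_j=y_1/((1-\kappa_j)y_1+\kappa_j)$, and the canonical map of $X$ factors
through $y_1$. Since $X$ is not hyperelliptic, the canonical map is
one-to-one. So $y_1$ has degree one, which is impossible in positive genus.
This proves the claim.

Fix such a point $P$. Every form on $L(b+P)$ is a real multiple of the
relation $\Im G$ plus a form
$$
c_0+c_1\Re G+c_2|G|^2+2\Re(c_3v)+2\Re(c_4v\bar G)+c_5|v|^2,
$$
with $c_3,c_4$ complex and the other coefficients real. Suppose that the
displayed form vanishes on $\dO$. Its coefficient of $s^{-2}$ at $b_j$ is
$$\rho_j^2\left(c_2+2\Re(c_4\sigma_j)+c_5|\sigma_j|^2\right),$$
and this must be zero for each $j$. By the choice of $P$, we get
$c_2=c_4=c_5=0$. Then $c_0+c_1G+c_3v+\bar c_3v^\sharp$ vanishes on $\dO$, and
hence on $X$. Only $v$ has a pole at $P$, so $c_3=0$, and then $c_0=c_1=0$.
Thus $\Im G$ spans the relations, and we take $c=P^*$.
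\end{proof}

\section{Proof of the main theorem}
\label{sec4}

We begin with two lemmas that hold on every domain. The first reduces the
problem to rows and columns, by a familiar feedback construction.

\begin{lem}
\label{reduce}
Suppose that $T$ has order $d$ and that $\Obar$ contains its spectrum but is
not a complete spectral set for it. Then there are $p,q\ge1$ with $p+q\le d$,
and a $q\times p$ rational matrix $R$, such that $\|R\|\le1$ on $\Obar$ and
$\|R(T)\|>1$.
\end{lem}

\begin{proof}
There are a square rational matrix $F$ with $\|F\|<1$ on $\Obar$ and a tuple
$\xi=(\xi_j)$ of vectors in $\C^d$ such that $\eta=F(T)\xi$ satisfies
$\|\eta\|>\|\xi\|$. Diagonalize a Hermitian $d\times d$ matrix to write
$$
\sum\xi_j\xi_j^*-\sum\eta_j\eta_j^*
=\sum_{j=1}^p\tilde\xi_j\tilde\xi_j^*-\sum_{j=1}^q\tilde\eta_j\tilde\eta_j^*,
\qquad p+q\le d.
$$
Taking traces gives $\|\tilde\eta\|>\|\tilde\xi\|$. The tuples
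$(\xi,\tilde\eta)$ and $(\tilde\xi,\eta)$ have the same sum of outer
products. Hence there is a contractive scalar matrix $\Theta$, with blocks
$\Theta_{jk}$, such that
$$
\xi=\Theta_{11}\tilde\xi+\Theta_{12}\eta,\qquad
\tilde\eta=\Theta_{21}\tilde\xi+\Theta_{22}\eta.
$$
Eliminating $\xi$ and $\eta$, we find that $\tilde\eta=R(T)\tilde\xi$, where
$$R=\Theta_{21}+\Theta_{22}F(I-\Theta_{12}F)^{-1}\Theta_{11}.$$
In particular $p,q\ge1$ and $\|R(T)\|>1$. At a point of $\Obar$, let
$v\in\C^p$ and $u=(I-\Theta_{12}F)^{-1}\Theta_{11}v$. Then
$(u,Rv)=\Theta(v,Fu)$, so $|u|^2+|Rv|^2\le|v|^2+|u|^2$. Thus $\|R\|\le1$.
\end{proof}

When $d\le2$ the function $R$ is scalar, and we recover the known fact that
$d(\O)\ge3$.

Let $\mathcal H$ be the space of bounded holomorphic maps of $\O$ into
$\C^2$, normed by the supremum of the Euclidean length. The next lemma is a
vector version of the classical duality theory of Ahlfors and Garabedian.

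\begin{lem}
\label{extremal}
Let $m$ be a polynomial of degree $d$ whose divisor of zeroes $D$ lies in
$\O$. Let $\Lambda\ne0$ be a linear functional on $\mathcal H$ that vanishes
on $m\mathcal H$. Suppose that $f=(f_1,f_2)$ has $\|f\|\le1$ and
$\Lambda(f)=\|\Lambda\|$. Then $f$ extends meromorphically to $X$, has no
poles on $\Obar$, and satisfies $|f|=1$ on $\dO$. Moreover, there are a
meromorphic differential $\omega\ne0$ on $X$, non-negative along $\dO$, and
an effective divisor $E$ of degree $g-1+d$, supported in $X\setminus\O$, such
that
\begin{equation}
\label{divisor}
(\omega)=E+E^*-D-D^*,\qquad 1,f_1,f_2\in L(E),\qquad \dim L(E)=d.
\end{equation}
\end{lem}

\begin{proof}
We have $\Lambda(u)=\int_{\dO}u\cdot\varphi\,dz$ for some $\C^2$-valued
$\varphi$ with $m\varphi$ in the Hardy space $H^1$. By the duality between
$L^1/H^1$ and $H^\infty$, together with the F.~and M.~Riesz theorem (see
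\cite{Fi}), we can choose $\varphi$ so that
$\int_{\dO}|\varphi|\,ds=\|\Lambda\|$. Put $\omega=f\cdot\varphi\,dz$. Since
$\Lambda(f)=\|\Lambda\|$ and $\varphi\ne0$ almost everywhere, equality in the
Cauchy--Schwarz inequality gives
$$
\omega=|\varphi|\,ds,\qquad |f|=1,\qquad \overline{f_k\omega}=\varphi_k\,dz
\qquad\text{a.e.\ on }\dO.
$$
By the reflection principle for $H^1$ functions, $\omega$ and $f_k\omega$
extend to meromorphic differentials on $X$ whose poles are bounded by
$D+D^*$. So $f$ is meromorphic on $X$. It has no poles on $\Obar$ because it
is bounded on $\O$.

The divisor $(\omega)+D+D^*$ is effective, is invariant under reflection, and
has degree $2g-2+2d$. Its multiplicities on $\dO$ are even because
$\omega\ge0$ there. Let $E$ be its part in $\O^*$ plus half of its part on
$\dO$. The first formula in (\ref{divisor}) follows. Since
$(f_k)+E+E^*\ge0$ and the poles of $f_k$ lie in $\O^*$, we have
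$f_k\in L(E)$.

Riemann's inequality gives $\dim L(E)\ge d$. If $u\in L(E-D^*)$, then
$uu^\sharp\omega$ is holomorphic on $X$. Cauchy's theorem gives
$\int_{\dO}|u|^2\omega=0$, so $u=0$. Hence $\dim L(E)\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} when $\O$ is symmetric]
Let $T$ be a $3\times3$ matrix having $\Obar$ as a spectral set. By Runge's
theorem, the spectral inequality holds for all functions holomorphic near
$\Obar$.

Suppose first that $T$ has an eigenvalue $\lambda\in\dO$. Choose a closed
disc, with center $c$, that meets $\Obar$ only at $\lambda$, and let
$h(z)=(\lambda-c)/(z-c)$. The matrix $h(T)$ is a contraction whose only
unimodular eigenvalue is $1$. Its powers therefore converge to an orthogonal
projection $\Pi\ne0$ that commutes with $T$. Since $(z-\lambda)h^\nu\to0$
uniformly on $\Obar$, we have $(T-\lambda)\Pi=0$. So $T$ is an orthogonal sum
of matrices of order at most two, and it dilates. We may thus assume that the
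spectrum lies in $\O$.

Suppose that $T$ does not dilate. The function $R$ of Lemma~\ref{reduce} is
then a column or a row of length two. The transpose of $T$ also has $\Obar$
as a spectral set, so we may assume that $R$ is a column. Hence, for some
vector $\xi$, the maximum $\mu$ of
$$\|f_1(T)\xi\|^2+\|f_2(T)\xi\|^2$$
over the unit ball of $\mathcal H$ exceeds $\|\xi\|^2$. The maximum is
attained at some $f$, by Montel's theorem. The functional
$$\Lambda(u)=\ip{u_1(T)\xi}{f_1(T)\xi}+\ip{u_2(T)\xi}{f_2(T)\xi}$$
satisfies $\Lambda(f)=\|\Lambda\|=\mu$. It vanishes on $m\mathcal H$, where
$m$ is the characteristic polynomial of $T$. We apply Lemma~\ref{extremal}
with $d=3$.

Let $W$ be the span of $1,f_1,f_2$. Its elements are holomorphic near
$\Obar$. Define a linear functional $\tau$ on the forms on $W$ by
$$
\tau\Big(\sum c_{jk}u_j\bar u_k\Big)=\sum c_{jk}\ip{u_j(T)\xi}{u_k(T)\xi}.
$$
The relation $q_0=1-|f_1|^2-|f_2|^2$ has $\tau(q_0)=\|\xi\|^2-\mu<0$.

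Call a form {\it elementary\/} if it is non-negative on $\O$, has rank at
most two, and has at most one positive square. Such a form can be written
$|u_0|^2-|u_1|^2$ with $u_1=\phi u_0$, where $\phi$ is holomorphic near
$\Obar$ and $|\phi|\le1$ on $\Obar$. Since $\|\phi(T)\|\le1$, the functional
$\tau$ is non-negative on elementary forms. We shall reach a contradiction by
writing $q_0$ as a convex combination of them.

If $\dim W\le2$, then $q_0$ is itself elementary. Otherwise $W=L(E)$. Let $x$
be the function of degree two from section~\ref{sec2}, and let $x_\infty$ be
its divisor of poles. As $L(E)$ has dimension three, there is a non-zero
$u\in L(E-x_\infty)$. Both $u$ and $xu$ belong to $W$, so
$$q'=\Im(xu\cdot\bar u)=|u|^2\,\Im x$$
is a second relation on $W$. It takes both signs in $\O$.

Put $q_t=q_0+tq'$, and let $(t_-,t_+)$ be the largest interval about $0$ on
which $q_t$ has rank three. On this interval the signature is constant, so
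$$q_t=|u_0|^2-|u_1|^2-|u_2|^2$$
for a basis $u_0,u_1,u_2$ of $W$. We take $u_0$ to correspond to the simple
positive eigenvalue of the matrix of $q_t$ in the basis $1,f_1,f_2$. It can
be chosen to depend continuously on $t$, with $u_0=1$ at $t=0$. If $u_0$
vanished at a point of $\dO$, then so would $u_1$ and $u_2$, which is
impossible because $1\in W$. By the argument principle, $u_0$ has no zeroes
in $\Obar$ for any $t$ in the interval. The maximum principle, applied to
$(u_1/u_0,u_2/u_0)$, now shows that $q_t\ge0$ on $\O$.

Because $q'$ takes both signs, $t_-$ and $t_+$ must be finite. The limiting
forms $q_{t_-}$ and $q_{t_+}$ are non-negative on $\O$, have at most one
positive square, and have rank at most two. They are elementary, and $q_0$
lies on the segment joining them. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} when $\O$ is not symmetric]
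Take $a$, $\psi$ and $c$ as in Lemma~\ref{circle}. Put $m=(z-a)^2(z-c)$ and
$D=2a+c$. We shall first find an extremal map to the ball that satisfies only
one relation, and then build a matrix from it.

For $t>0$, choose an element of least norm $\mu_t$ in the coset
$$\big(\psi,\ t(z-a)^2\big)+m\mathcal H,$$
and divide it by $\mu_t$ to obtain $f^t=(f^t_1,f^t_2)$. The extremal property
of $\psi$ gives $1\le\mu_t\le1+O(t)$. By Montel's theorem and the uniqueness
of the Ahlfors map, $f_1^t\to\psi$ locally uniformly as $t\to0$. The
Hahn--Banach theorem in $\mathcal H/m\mathcal H$ provides a functional to
which Lemma~\ref{extremal} applies. Let $\omega_t$ and $E_t$ be the resulting
differential and divisor, with $\int_{\dO}\omega_t=1$. The functions
$1,f_1^t,f_2^t$ are independent modulo $m$, so they are a basis of $L(E_t)$.

We claim that $E_t\to E_\psi+c^*$ along a sequence $t\to0$. The differentials
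$\omega_t$ and $f_1^t\omega_t$ lie in the finite dimensional space $V$ of
differentials with poles bounded by $D+D^*$, and their $L^1$ norms on $\dO$
are at most one. Along a sequence, therefore, $\omega_t\to\omega_0\ne0$ and
$f_1^t\omega_t\to\psi\omega_0$ in $V$, and $E_t\to E_0$. Here $E_0$ has
degree $n+1$ and is supported in $X\setminus\O$, and
$$(\omega_0)=E_0+E_0^*-D-D^*.$$
Since $\psi\omega_0\in V$ and $E_\psi$ lies in $\O^*$, we have
$E_\psi\le E_0$. Thus $E_0=E_\psi+P$ for a point $P\notin\O$.

Now apply Lemma~\ref{extremal} with the polynomial $(z-a)^2$, the functional
$u\mapsto u_1'(a)$, and the extremal $(\psi,0)$. The divisor it yields has
degree $n$, so it equals $E_\psi$. We obtain a differential $\tilde\omega$
with divisor $E_\psi+E_\psi^*-2a-2a^*$. The function $\omega_0/\tilde\omega$
then has divisor $P+P^*-c-c^*$. As $X$ is not hyperelliptic, this function is
constant. So $P=c^*$, and the claim is proved.

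By Lemma~\ref{cont}, along a subsequence there are bases of $L(E_t)$ that
converge uniformly on $\dO$ to a basis of $L(E_\psi+c^*)$. The linear maps
that send a Hermitian $3\times3$ matrix to the boundary values of its form
converge as well. The limit map has a one dimensional kernel by
Lemma~\ref{circle}, so the kernels have dimension at most one for small $t$
in the subsequence. Fix such a $t$, drop it from the notation, and put
$W=L(E)$. Then
\begin{equation}
\label{onerel}
\mathcal R(W)\ \text{is spanned by the rank three form}\ 1-|f_1|^2-|f_2|^2.
\end{equation}

Reduction modulo $m$ identifies $W$ with $H^\infty(\O)/mH^\infty(\O)$. Let
$T$ be the operator on $W$ that corresponds to multiplication by $z$. Its
eigenvalues are $a$ and $c$. For $\phi\in H^\infty(\O)$ and $u\in W$, the
vector $v=\phi(T)u$ is determined by
$$\phi u=v+mr,\qquad v\in W,\quad r\in H^\infty(\O).$$
Give $W$ the inner product of $L^2(\dO,\omega)$. By (\ref{divisor}), the
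differential $mv^\sharp\omega$ is holomorphic on $\Obar$. Cauchy's theorem
then shows that $mr$ is orthogonal to $v$. So, if $|\phi|\le1$,
$$\|u\|^2\ge\|\phi u\|^2=\|v\|^2+\|mr\|^2\ge\|v\|^2.$$
Suppose that $\|v\|=\|u\|\ne0$. Then $r=0$ and $|v|=|u|$ on $\dO$, so
$|u|^2-|v|^2$ is a relation of rank at most two. By (\ref{onerel}) it is the
zero form, and hence $\phi=v/u$ is a unimodular constant. It follows that
$\|\phi(T)\|<1$ for every $\phi\in\mathcal G$. Since $\mathcal G$ is compact,
\begin{equation}
\label{strict}
\max_{\phi\in\mathcal G}\|\phi(T)\|<1.
\end{equation}

On the other hand, $f_k(T)1=f_k$ and $\|f_1\|^2+\|f_2\|^2=\|1\|^2$. Change
the inner product by slightly decreasing the entry $\|1\|^2$ of the Gram
matrix of $1,f_1,f_2$, leaving the other entries alone. Inequality
(\ref{strict}) persists, so $\Obar$ is a spectral set for $T$ by
Lemma~\ref{test}. But now
$$\|f_1(T)1\|^2+\|f_2(T)1\|^2>\|1\|^2,$$
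although $|f|\le1$ on $\Obar$. Approximating $f$ by rational functions near
$\Obar$ completes the proof.
\end{proof}

\section{Matrices of order four}
\label{sec5}

We now prove Theorem~\ref{thm2}, so we assume that $g\ge2$. The plan is to
couple two Jordan blocks weakly, in such a way that two different proper maps
both have norm one at the coupled matrix. A dilation would force the
identities in the next lemma, and a dimension count will show that they
cannot hold for every coupling.

\begin{lem}
\label{identity}
Suppose that $T$ has a rational dilation on $\Obar$. Let $\psi_1,\psi_2$ be
proper maps of $\O$ to the disc, and let $\xi_1,\xi_2$ be vectors with
$\|\psi_j(T)\xi_j\|=\|\xi_j\|$. Let $E$ be the divisor of poles of
$\psi_1\psi_2$. For $h\in L(E)$, the functions $h$ and
$k=\psi_1\psi_2h^\sharp$ are holomorphic near $\Obar$, and
\begin{equation}
\label{ident}
\ip{h(T)\xi_2}{\psi_1(T)\xi_1}=\ip{\psi_2(T)\xi_2}{k(T)\xi_1}.
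\end{equation}
\end{lem}

\begin{proof}
The first assertion holds because $E$ lies in $\O^*$ and $\psi_1\psi_2$
vanishes on $E^*$. Let $M$ be the dilation. The operator $\psi_j(M)$ is
unitary, and compressing $\psi_j(M)\xi_j$ does not shorten it. So
$\psi_j(M)\xi_j=\psi_j(T)\xi_j$. The two sides of (\ref{ident}) are therefore
$\ip{(h\bar\psi_1)(M)\xi_2}{\xi_1}$ and $\ip{(\psi_2\bar k)(M)\xi_2}{\xi_1}$,
and $h\bar\psi_1=\psi_2\bar k$ on $\dO$.
\end{proof}

Fix $a_1\in\O$ and let $\psi_1$ be the Ahlfors map at $a_1$. By the
Riemann--Hurwitz formula, $\psi_1$ has a critical point $a_2\in\O$, and
$a_2\ne a_1$. Let $\psi_2$ be the Ahlfors map at $a_2$. Since
$\psi_2'(a_2)\ne0$, it is not a M\"obius transform of $\psi_1$. Let $e_1,e_2$
be the standard basis of $\C^2$, define $N$ by $Ne_1=e_2$ and $Ne_2=0$, and
put
$$T_j(s)=a_jI+\frac{s}{\psi_j'(a_j)}N,\qquad T_j=T_j(1).$$
For $|\alpha|<1$, the norm of $\alpha I+\beta N$ is less than, equal to, or
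greater than one according as $|\beta|$ is less than, equal to, or greater
than $1-|\alpha|^2$. Let $\phi$ be a holomorphic map of $\O$ into the open
disc. The extremal property of $\psi_j$ shows that $\|\phi(T_j(s))\|<1$ when
$0<s<1$. It also shows that $\|\phi(T_j)\|\le1$, with equality exactly when
$\phi$ is $\psi_j$ followed by an automorphism of the disc. For these maps,
$\|\phi(T_j(s))\|>1$ when $s>1$. In particular $\psi_j(T_j)=N$, while
$$A=\psi_1(T_2)\qquad\text{and}\qquad C=\psi_2(T_1)$$
have norm less than one.

Given a $2\times2$ matrix $B$ and a small real number $t$, equip
$\C^2\oplus\C^2$ with the inner product $\ip{v}{w}_t=\ip{\Gamma_tv}{w}$,
where
$$\Gamma_t=\begin{pmatrix}I&tB\\ tB^*&I\end{pmatrix}.$$
Adjoints will always refer to the standard inner product. For $s=(s_1,s_2)$,
let $T(s)=T_1(s_1)\oplus T_2(s_2)$.

\begin{lem}
\label{tune}
For each $B$ there are sequences $t_\nu\to0$, with $t_\nu>0$, and
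$s^\nu\to(1,1)$ with the following properties. In the inner product
$\ip{\cdot}{\cdot}_{t_\nu}$, the operator $T^\nu=T(s^\nu)$ has $\Obar$ as a
spectral set, and $\|\psi_j^\nu(T^\nu)\|=1$ for $j=1,2$. Here the
$\psi_j^\nu$ are $n$-to-one proper maps to the disc that converge to $\psi_j$
uniformly on $\Obar$.
\end{lem}

\begin{proof}
The sets $\mathcal K_j=\{\phi\in\mathcal G:\|\phi(T_j)\|=1\}$ are compact,
non-empty and disjoint. Choose disjoint compact neighborhoods $\mathcal U_j$
of them in $\mathcal G$. There is an $\epsilon>0$ such that, for all small
$\delta$, we have $\|\phi(T_j(s_j))\|\le1-\epsilon$ whenever
$\phi\in\mathcal G\setminus\mathcal U_j$ and $|s_j-1|\le\delta$. Consider the
continuous functions
$$\mu_j(s,t)=\max_{\phi\in\mathcal U_j}\|\phi(T(s))\|_t$$
for $s$ in the square $[1-\delta,1+\delta]^2$. When $t=0$, we have $\mu_j<1$
on the side $s_j=1-\delta$ and $\mu_j>1$ on the side $s_j=1+\delta$. Also
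$\|\phi(T(s))\|_0\le1-\epsilon$ for $\phi$ outside
$\mathcal U_1\cup\mathcal U_2$. For small $t>0$ the same statements hold with
$\epsilon/2$ in place of $\epsilon$. The Poincar\'e--Miranda theorem then
gives a point $s$ of the square at which $\mu_1=\mu_2=1$. By
Lemma~\ref{test}, $\Obar$ is a spectral set for $T(s)$.

Let $\delta$ and $t$ tend to zero, and choose $\psi_j^\nu\in\mathcal U_j$
attaining $\mu_j$. A subsequence converges to an element of $\mathcal U_j$
that has norm one at $T_1\oplus T_2$, and hence lies in $\mathcal K_j$.
Automorphisms of the disc carry matrices of norm one to matrices of norm one.
After composing with a fixed automorphism, we may therefore assume that the
limit is $\psi_j$.

By Hurwitz's theorem, the $n$ zeroes of $\psi_j^\nu$ converge to those of
$\psi_j$. Now $-\log|\psi_j^\nu|$ is the sum of the Green's functions with
poles at these zeroes. By reflection, the $\psi_j^\nu$ are uniformly bounded
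on a fixed neighborhood of $\Obar$. So they converge uniformly on $\Obar$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose that every $4\times4$ matrix having $\Obar$ as a spectral set
dilates. Fix $B$ and take the sequences of Lemma~\ref{tune}. Choose unit
vectors $\xi_j^\nu$ at which $S=\psi_j^\nu(T^\nu)$ attains its norm. They
satisfy
\begin{equation}
\label{eigen}
\Gamma_{t_\nu}\xi_j^\nu=S^*\Gamma_{t_\nu}S\,\xi_j^\nu.
\end{equation}
The operators $S$ converge to $N\oplus A$ when $j=1$ and to $C\oplus N$ when
$j=2$. After multiplying by unimodular constants, we may thus assume that
$\xi_1^\nu\to(e_1,0)$ and $\xi_2^\nu\to(0,e_1)$. Divide the second component
of (\ref{eigen}) for $j=1$, and the first component for $j=2$, by $t_\nu$.
We find that
$$
\xi_1^\nu=\big(e_1+o(1),\ t_\nu(p+o(1))\big),\qquad
\xi_2^\nu=\big(t_\nu(q+o(1)),\ e_1+o(1)\big),
$$
where
\begin{equation}
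\label{pq}
(I-A^*A)p=A^*B^*e_2-B^*e_1,\qquad (I-C^*C)q=C^*Be_2-Be_1.
\end{equation}

Let $E$ and $E_\nu$ be the divisors of poles of $\psi_1\psi_2$ and
$\psi_1^\nu\psi_2^\nu$. They have degree $2g+2$, so $L(E)$ and $L(E_\nu)$
have dimension $g+3$. Let $h\in L(E)$ and $k=\psi_1\psi_2h^\sharp$. By
Lemma~\ref{cont}, along a subsequence there are $h_\nu\in L(E_\nu)$ converging
to $h$ uniformly on $\Obar$. The functions
$k_\nu=\psi_1^\nu\psi_2^\nu h_\nu^\sharp$ converge to $k$ uniformly on $\dO$,
and hence on $\Obar$. Write down (\ref{ident}) for $T^\nu$ and $h_\nu$ in the
inner product $\ip{\cdot}{\cdot}_{t_\nu}$, divide by $t_\nu$, and pass to the
limit. With
$$p'=Ap+B^*e_2,\qquad q'=Cq+Be_2,$$
the result is
\begin{equation}
\label{limit}
\ip{h(T_1)q}{e_2}+\ip{h(T_2)e_1}{p'}
-\ip{k(T_1)^*q'}{e_1}-\ip{k(T_2)^*e_2}{p}=0.
\end{equation}
This holds for every $B$ and every $h\in L(E)$.

Consider the complex linear map
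$$J(h)=\big(h(T_1),\ h(T_2),\ k(T_1)^*,\ k(T_2)^*\big)$$
of $L(E)$ into the eight dimensional space
$Y=\operatorname{span}\{I,N\}^2\times\operatorname{span}\{I,N^*\}^2$. The
left side of (\ref{limit}) is $\ell_B(J(h))$, where $\ell_B$ is the linear
functional on $Y$ given by the same formula. The vectors $q,q'$ are linear in
$B$, and $p,p'$ are conjugate linear, so $\ell_B$ is complex linear in $B$.

If $\ell_B=0$, then $p=p'=q=q'=0$. Thus $B^*e_2=0$, and (\ref{pq}) gives
$B^*e_1=0$, so $B=0$. The $\ell_B$ therefore form a four dimensional space of
functionals on $Y$, and all of them annihilate the range of $J$. Hence $J$
has rank at most four.

On the other hand, the kernel of $J$ is $L(E-D-D^*)$, where $D=2a_1+2a_2$.
This divisor has degree $2g-6$. If $g=2$ the kernel is zero, and if $g\ge3$
Clifford's theorem bounds its dimension by $g-2$. In either case, $J$ has
rank at least $(g+3)-(g-2)=5$. This contradiction proves the theorem.
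\end{proof}

\section{Applications and remarks}
\label{sec6}

For domains bounded by circles, Theorem~\ref{thm1} takes a concrete form.

\begin{cor}
Suppose that $\O$ is bounded by finitely many disjoint circles. Every
$3\times3$ matrix having $\Obar$ as a spectral set has a rational dilation if
and only if some circle or line is orthogonal to all the boundary circles.
\end{cor}

\begin{proof}
Suppose that there is such a circle, and move it to the real line. The part
of $\O$ in the upper half plane is a Jordan domain. A Riemann map of it onto
the upper half plane extends by reflection to a map of $\O$ onto a slit
domain, so $\O$ is symmetric.

Conversely, if $\O$ is symmetric, complex conjugation of the slit domain
induces an anticonformal involution of $\O$. It has fixed points in $\O$ and
preserves each boundary curve. By Koebe's uniqueness theorem for circle
domains, it is the reflection in a circle or line. That circle or line is
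orthogonal to each boundary circle.
\end{proof}

The positive half of the theorem needs no regularity of the boundary when
there are at most two holes.

\begin{cor}
Let $K$ be a compact plane set whose complement has at most two bounded
components. If $K$ is a spectral set for a $3\times3$ matrix $T$, then it is
a complete spectral set for $T$.
\end{cor}

\begin{proof}
Exhaust each component of the complement of $K$ in the sphere by relatively
compact domains with analytic boundary. Removing these domains from the sphere
gives compact sets $K_\nu$ that decrease to $K$. Each $K_\nu$ is a finite
disjoint union of closed domains of connectivity at most three, and it is a
spectral set for $T$. By Runge's theorem, the characteristic functions of the
components give contractive idempotents. So $T$ is an orthogonal sum of
matrices having the components as spectral sets. By Theorem~\ref{thm1},
$K_\nu$ is a complete spectral set for $T$. Now let $\nu\to\infty$.
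\end{proof}

The $3\times3$ counterexamples constructed in section~\ref{sec4} are stable.
Both (\ref{strict}) and the failure of the column inequality are open
conditions on $T$. Thus, on a domain that is not symmetric, the
counterexamples contain an open set of matrices, and some of them have
distinct eigenvalues.

The condition in section~\ref{sec3} that $n$ points lie on a circle has a
counterpart in Banach space theory. Arias, Figiel, Johnson and Schechtman
\cite{AFJS} showed that complex $\ell^\infty_3$ has the $2$-summing property,
whereas complex $\ell^\infty_4$ does not. When the complement of $\O$ consists
of $n$ very small discs, bounded holomorphic functions behave to first order
like elements of $\ell^\infty_n$. This analogy is not used in the proofs, but
it suggests why the answer first changes at connectivity four. Moving along a
pencil of forms until the rank drops, as we did in section~\ref{sec4}, is the
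device by which one bounds the rank of extreme correlation matrices. Order
three is also exceptional elsewhere in the subject. Knese \cite{Kn} proved von
Neumann's inequality for commuting $3\times3$ contractions, and \AA hag,
Czy\.z and Virtanen \cite{ACV} treat the complete Crouzeix inequality in
dimension three.

Finally, our constructions are perturbative, and they do not say by how much
the matrix inequality can fail. It would be interesting to estimate the worst
failure among $3\times3$ matrices in terms of the distance from $\O$ to the
symmetric domains. It would also be natural to seek a version of
Theorem~\ref{thm1} for bordered Riemann surfaces of positive genus, where the
poles of a proper map can no longer be prescribed as in
Theorem~\ref{grunsky}.

\end{document}
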